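\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm:main}{Theorem \ref{thm: main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Abelian splittings of pro-$\C$ RAAGs by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a class of finite groups closed under subgroups, quotients and extensions with abelian kernel, and let $G_\Gamma$ be the right-angled Artin pro-$\C$ group of a finite connected graph $\Gamma$. Casals-Ruiz, Pintonello and Zalesskii proved that $G_\Gamma$ acts on a pro-$\C$ tree with abelian edge stabilisers and no global fixed point exactly when $\Gamma$ is complete or is disconnected by a complete subgraph, and that in the latter case one such subgraph fixes an edge.

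We give a short proof of this theorem. The axis of a hyperbolic element is replaced by a mod $p$ cycle in a quotient graph, and the structure theory of groups acting on pro-$\C$ trees is replaced by counting orbits of a $p$-group.
\end{abstract}
\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ determines a presentation
\begin{equation}\label{eq: presentation}
\langle\, V(\Gamma) \mid uv=vu \text{ for all adjacent } u,v \,\rangle .
\end{equation}
Read among abstract groups, it defines a right-angled Artin group (RAAG). Read among pro-$\C$ groups, it defines the \emph{pro-$\C$ RAAG} $G_\Gamma$. Here $\C$ is any non-trivial class of finite groups closed under subgroups, quotients, finite direct products and extensions with abelian kernel.

Much about the splittings of these groups can be seen in $\Gamma$. For abstract RAAGs, Clay \cite{Clay} treated cyclic edge groups, Groves and Hull \cite{GH} abelian ones, and Hull \cite{Hull} arbitrary ones. For profinite RAAGs, Kropholler and Wilkes \cite{KW} treated free products. The abelian splittings of pro-$\C$ RAAGs were characterised by Casals-Ruiz, Pintonello and Zalesskii. Their main theorem \cite[Theorem 6.3]{CPZ}, on which they base their JSJ decompositions, is the following.

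\begin{thm:main}[Abelian splittings]
Let $\Gamma$ be a finite connected graph. The group $G_\Gamma$ acts on some pro-$\C$ tree with abelian edge stabilisers and no global fixed point if and only if $\Gamma$ is complete or has a disconnecting complete subgraph. In the second case, for every such action, the standard subgroup of some disconnecting complete subgraph fixes an edge.
\end{thm:main}

The proof in \cite{CPZ} carries the argument of \cite{GH} over to pro-$\C$ trees. For this it needs minimal invariant subtrees, a Helly property, the structure theorems for subgroups of pro-$\C$ amalgams and HNN extensions, and results on supports and centralisers in $G_\Gamma$. The proof given here needs none of these. Beyond the definition of a pro-$\C$ tree, the only fact about such trees that we quote is that a non-empty fixed set is a subtree.

The idea is as follows. Let $z$ generate a pro-$p$ group acting on a pro-$\C$ tree $T$. The mod $p$ chain joining a vertex $x$ to $zx$ closes up to a cycle $\tau_z$ in $T/\langle z\rangle$. This cycle does not depend on $x$, and it is non-zero precisely when $z$ is hyperbolic. We view it as an $\F_p$-valued measure on edges, invariant under the centraliser of $z$. A $p$-group that preserves a measure of non-zero total mass has a fixed point, and this replaces the structure theorems.

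The division into two cases, according to whether some generator is hyperbolic, comes from \cite{GH}, as does the choice of the disconnecting subgraph in each case; see also \cite{Hull}, whose formulation of the elliptic case we follow. The cocycle $g\mapsto(\text{chain from $x$ to $gx$})$ is classical, and so is the homology class of an element in a quotient graph. Our contribution is to use this class in place of the axis. For background on profinite trees we refer to \cite{Ribes, RZ}.

\section{Chains on profinite trees}

In this section we recall the definitions in the form in which we use them. Let $\pi$ be the set of primes dividing the orders of groups in $\C$. For $p\in\pi$, every finite $p$-group lies in $\C$. Subgroups are closed, maps and actions are continuous, and $\langle X\rangle$ is the closed subgroup generated by $X$. We call $z$ a \emph{$p$-element} if $\langle z\rangle$ is pro-$p$. A procyclic group $\langle g\rangle$ is the product of its Sylow subgroups, so it is generated by the $p$-parts of $g$.

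A \emph{profinite graph} is a profinite space $Y$ with a non-empty closed set of vertices $V(Y)$ and two retractions $d_0,d_1\colon Y\to V(Y)$. Its edge set is $E(Y)=Y\smallsetminus V(Y)$. A \emph{subgraph} is a non-empty closed subset stable under $d_0$ and $d_1$. Morphisms and actions commute with $d_0$ and $d_1$.

Fix $p\in\pi$. Let $C^0(Y)$ be the space of locally constant functions $V(Y)\to\F_p$, and let $C^1(Y)$ be the space of locally constant functions $Y\to\F_p$ that vanish on $V(Y)$. Define $\delta\colon C^0(Y)\to C^1(Y)$ by $\delta f=f\circ d_1-f\circ d_0$. The dual spaces are
$$C_0(Y)=\F_p[[V(Y)]],\qquad C_1(Y)=\F_p[[Y/V(Y),*]],$$
and the dual of $\delta$ is the boundary map $\partial$. Elements of $C_1(Y)$ are called \emph{chains}.

\begin{definition}[Pro-$\C$ tree]
A profinite graph $T$ is a \emph{pro-$\C$ tree} if, for each $p\in\pi$, the augmented complex
$0\to C_1(T)\xrightarrow{\partial} C_0(T)\to\F_p\to 0$
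is exact. A \emph{subtree} is a subgraph that is a pro-$\C$ tree.
\end{definition}

Evaluating a chain $c$ on characteristic functions gives a finitely additive measure $U\mapsto c(U)$ on the compact open subsets of $E(Y)$, and this measure determines $c$. The \emph{support} $\supp c$ consists of the edges all of whose neighbourhoods contain some such $U$ with $c(U)\neq0$. We use two formal properties.
\begin{itemize}
\item[(a)] If $c(\varphi)\ne0$, then $\varphi(e)\neq 0$ for some $e\in\supp c$. Indeed, otherwise the compact open set where $\varphi\ne0$ could be cut into finitely many pieces of measure zero, with $\varphi$ constant on each.
\item[(b)] A morphism $\rho$ pushes chains forward by $(\rho_*c)(\varphi)=c(\varphi\circ\rho)$. For the inclusion of a subgraph $Y'\subseteq Y$ this map is injective, since every function in $C^1(Y')$ extends to one in $C^1(Y)$. So chains of $Y'$ are chains of $Y$, with support in $Y'$.
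\end{itemize}

Let a pro-$\C$ group $G$ act on a pro-$\C$ tree $T$. For $x,y\in V(T)$, exactness gives a unique chain $c_{x,y}$ with boundary $y-x$. Thus
\begin{equation}\label{eq: chains}
c_{x,y}(\delta f)=f(y)-f(x),\qquad c_{x,y}+c_{y,y'}=c_{x,y'},\qquad g\,c_{x,y}=c_{gx,gy}.
\end{equation}
By uniqueness, $c_{x,y}$ is a chain of every subtree containing $x$ and $y$. An element of $G$ is \emph{elliptic} if it fixes a vertex, and \emph{hyperbolic} otherwise. We write $T^X$ for the set of points fixed by all elements of $X\subseteq G$, and $G_e$ for the stabiliser of $e$. The following basic fact is the one that we quote.

\begin{theorem}[Theorem 4.1.5 of \cite{Ribes}]\label{thm: fixed}
If a pro-$\C$ group $H$ acts on a pro-$\C$ tree $T$, then $T^H$ is empty or a subtree.
\end{theorem}

Orbit counting enters through the next observation.

\begin{lemma}[Orbits of a pro-$p$ group]\label{lem: orbits}
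If a pro-$p$ group $P$ acts on a profinite space $X$ with no fixed point, then $X$ has a finite partition into clopen sets that $P$ permutes in orbits of length divisible by $p$.
\end{lemma}

\begin{proof}
A finite clopen partition has finitely many translates, and their common refinement is $P$-invariant. So $X$ is the inverse limit of its $P$-invariant finite clopen partitions. If $P$ preserved a part in each of them, it would fix a point of $X$ by compactness. Hence in one of them every orbit has length a non-trivial power of $p$.
\end{proof}

\section{Centralisers of hyperbolic elements}

Throughout this section, $G$ is any pro-$\C$ group acting on a pro-$\C$ tree $T$.

\begin{definition}[The cycle of a $p$-element]
Let $z\in G$ be a $p$-element, and let $\rho\colon T\to T/\langle z\rangle$ be the quotient morphism. Using coefficients in $\F_p$ and any $x\in V(T)$, put
$$\tau_z=\rho_*(c_{x,zx}).$$
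\end{definition}

By \eqref{eq: chains} we have $c_{y,zy}-c_{x,zx}=z\,c_{x,y}-c_{x,y}$, and $\rho_*$ kills the right-hand side. So $\tau_z$ does not depend on $x$. It follows that $\tau_z$ is invariant under the action of the centraliser $C_G(z)$ on $T/\langle z\rangle$, since $h\,c_{x,zx}=c_{hx,zhx}$ for $h\in C_G(z)$.

\begin{lemma}[The cycle detects fixed points]\label{lem: cycle}
Let $z$ be a $p$-element and $S$ a $z$-invariant subtree of $T$. Then $\tau_z$ is a chain of $\rho(S)$, and $\tau_z=0$ if and only if $z$ fixes a vertex of $S$.
\end{lemma}

\begin{proof}
Computing $\tau_z$ from a vertex $x$ of $S$ shows that it is a chain of $\rho(S)$, and that it is zero if $zx=x$. Suppose that $z$ fixes no vertex of $S$. Apply Lemma \ref{lem: orbits} to $\langle z\rangle$ acting on $V(S)$, and number the parts in each orbit consecutively modulo $p$. This gives $f\in C^0(S)$ with $f(zy)=f(y)+1$ for all $y\in V(S)$. Then $\delta f$ is $z$-invariant, so $\delta f=\varphi\circ\rho$ for some $\varphi\in C^1(\rho(S))$. Now
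$$\tau_z(\varphi)=c_{x,zx}(\delta f)=f(zx)-f(x)=1,$$
and so $\tau_z\neq 0$ by (b).
\end{proof}

The first consequence is known; compare \cite[Lemma 2.5]{CPZ}.

\begin{corollary}[Commuting elliptic elements]\label{cor: commuting}
Any family of pairwise commuting elliptic elements has a common fixed vertex.
\end{corollary}

\begin{proof}
Replace each element by its $p$-parts, for all $p\in\pi$. By compactness it suffices to treat finitely many of these, say $z_1,\dots,z_n$. By induction and Theorem \ref{thm: fixed}, the points fixed by $z_1,\dots,z_{n-1}$ form a subtree $S$, which is $z_n$-invariant. Since $z_n$ is elliptic, $\tau_{z_n}=0$. By Lemma \ref{lem: cycle}, $z_n$ fixes a vertex of $S$.
\end{proof}

\begin{theorem}[Centraliser of a hyperbolic element]\label{thm: hyperbolic}
Let $g\in G$ be hyperbolic.
\begin{enumerate}
\item Some edge of $T$ is fixed by all elliptic elements of $C_G(g)$.
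\item If edge stabilisers are abelian, then there is $p\in\pi$ such that every pro-$p$ subgroup of $C_G(g)$ has an open abelian subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor: commuting}, some $p$-part $z$ of $g$ is hyperbolic. Then $C_G(g)\le C_G(z)$, and $\tau_z\ne0$ by Lemma \ref{lem: cycle}.

(1) By (a), there is an edge $e$ of $T$ with $\rho(e)\in\supp\tau_z$. If $h\in C_G(z)$ is elliptic, then $T^h$ is a $z$-invariant subtree, so $\rho(e)\in\rho(T^h)$ by Lemma \ref{lem: cycle}. Hence $e\in\langle z\rangle T^h=T^h$.

(2) Let $P\le C_G(z)$ be pro-$p$. Choose a compact open set $U$ of edges of $T/\langle z\rangle$ with $\tau_z(U)\ne0$. The setwise stabiliser $P_0$ of $U$ in $P$ is open. If $P_0$ had no fixed point in $U$, then Lemma \ref{lem: orbits} and the invariance of $\tau_z$ would give $\tau_z(U)=0$. So $P_0$ fixes $\rho(e)$ for some edge $e$ of $T$. This means that
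$$P_0\le\langle z\rangle\,\bigl(G_e\cap C_G(z)\bigr),$$
and the group on the right is abelian.
\end{proof}

\section{Abelian splittings of pro-\texorpdfstring{$\C$}{C} RAAGs}

From now on $G=G_\Gamma$. We identify a set $K$ of vertices of $\Gamma$ with the full subgraph that it spans. Its \emph{standard subgroup} is $\langle K\rangle$, and $K$ is \emph{disconnecting} if $\Gamma\smallsetminus K$ is disconnected. Two lemmas precede the theorem.

\begin{lemma}[Non-adjacent generators]\label{lem: Heisenberg}
Let $a,b$ be distinct non-adjacent vertices of $\Gamma$, and let $p\in\pi$. A Sylow pro-$p$ subgroup of $\langle a,b\rangle$ has no open abelian subgroup. In particular, $a$ and $b$ do not commute.
\end{lemma}

\begin{proof}
Let $H$ be the pro-$p$ group of upper unitriangular $3\times3$ matrices over $\Z_p$. Send $a$ and $b$ to its generators $I+E_{12}$ and $I+E_{23}$, and send all other vertices to $I$. This respects \eqref{eq: presentation}, so $\langle a,b\rangle$ maps onto $H$, and hence so does its Sylow pro-$p$ subgroup. An open subgroup of $H$ contains the $n$-th powers of both generators for some $n\ge1$, and their commutator is $I+n^2E_{13}\neq I$.
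\end{proof}

The second lemma is the easy direction of the theorem. The trees in it are the standard trees of the evident HNN extension and amalgam (see \cite[Chapter 6]{Ribes}). We include the usual verification only to show that our hypotheses on $\C$ suffice.

\begin{lemma}[The visible splittings]\label{lem: visible}
If $\Gamma$ is complete or has a disconnecting complete subgraph, then $G$ acts on a pro-$\C$ tree with abelian edge stabilisers and no global fixed point.
\end{lemma}

\begin{proof}
For both graphs below, $\delta f=0$ forces $f$ to be constant. By duality, it then only remains to check that $\partial$ is injective.

If $\Gamma$ is complete, then $G$ is abelian and maps onto $Z=\prod_{p\in\pi}\Z_p$. It acts with no fixed point on the graph with vertex set $Z$ and an edge from $n$ to $n+1$ for each $n\in Z$. A chain with zero boundary is a translation-invariant $\F_p$-valued measure on $Z$. It vanishes, since each open coset is a disjoint union of $p$ translates of a smaller one.

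If $K$ is complete and disconnecting, write $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1,\Gamma_2$ proper full subgraphs meeting in $K$. The subgroups $G_i=\langle\Gamma_i\rangle$ are proper, as one sees by mapping $G$ to $\Z/p$. They generate $G$, and both contain the abelian group $A=\langle K\rangle$. Let $T$ have vertex set $G/G_1\sqcup G/G_2$ and edge set $G/A$, with $gA$ going from $gG_1$ to $gG_2$. Then $G$ fixes no vertex, and edge stabilisers are conjugate to $A$.

Let $e$ be the edge $A$. The group $C_1(T)\rtimes G$ is pro-$\C$. The homomorphisms $g\mapsto(0,g)$ and $g\mapsto(e-ge,g)$ from $G$ to this group agree on $K$. By \eqref{eq: presentation}, there is a homomorphism $g\mapsto (D(g),g)$ equal to the first on $G_1$ and to the second on $G_2$. Since $D(gh)=D(g)+gD(h)$, the formulas $gG_1\mapsto D(g)$ and $gG_2\mapsto D(g)+ge$ are well defined. They extend linearly to a left inverse of $\partial$.
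\end{proof}

\begin{theorem}[Abelian splittings]\label{thm: main}
Let $\Gamma$ be a finite connected graph. The group $G_\Gamma$ acts on some pro-$\C$ tree with abelian edge stabilisers and no global fixed point if and only if $\Gamma$ is complete or has a disconnecting complete subgraph. In the second case, for every such action, the standard subgroup of some disconnecting complete subgraph fixes an edge.
\end{theorem}

\begin{proof}
In view of Lemma \ref{lem: visible}, assume that $\Gamma$ is not complete and that $G$ acts on a pro-$\C$ tree $T$ with abelian edge stabilisers and no global fixed point. It suffices to find a disconnecting set $K$ of vertices of $\Gamma$ that all fix one edge $e$ of $T$. Indeed, then $\langle K\rangle\le G_e$ is abelian, so $K$ is complete by Lemma \ref{lem: Heisenberg}.

\emph{Case 1: some generator $v$ is hyperbolic.} By Theorem \ref{thm: hyperbolic}(2) and Lemma \ref{lem: Heisenberg},
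\begin{equation}\label{eq: link}
\text{the neighbours of any hyperbolic generator are pairwise adjacent.}
\end{equation}
As $\Gamma$ is not complete, some vertex $w\ne v$ is therefore not adjacent to $v$. Let $K$ be the set of elliptic neighbours of $v$. By Theorem \ref{thm: hyperbolic}(1), $K$ fixes an edge.

Suppose that $v$ and $w$ were joined in $\Gamma\smallsetminus K$. A shortest such path would begin $v,u,u'$, with $v$ and $u'$ distinct and non-adjacent. By \eqref{eq: link}, $u$ would be elliptic, and so $u\in K$, a contradiction. Hence $K$ is disconnecting.

\emph{Case 2: all generators are elliptic.} Let $X\subseteq V(\Gamma)$ be a maximal set of generators with a common fixed vertex $x$. As there is no global fixed point, we can pick a generator $v\notin X$, and a vertex $y$ fixed by $v$. By maximality, the closed sets $T^X$ and $T^v$ are disjoint. Fix $p\in\pi$, and choose $f\in C^0(T)$ equal to $0$ on the vertices of $T^X$ and to $1$ on those of $T^v$.

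Since $c_{x,y}(\delta f)=1$, property (a) gives an edge $e\in\supp c_{x,y}$ with $\delta f(e)\neq0$. This edge lies in neither $T^X$ nor $T^v$, so it is moved by $v$ and by some $w\in X$. Let $K$ be the set of generators fixing $e$. Then $v,w\notin K$.

Let $w=u_0,u_1,\dots,u_n=v$ be any path in $\Gamma$. For $1\le i\le n$, Corollary \ref{cor: commuting} gives a vertex $x_i$ fixed by $u_{i-1}$ and $u_i$. Put $x_0=x$ and $x_{n+1}=y$. Then
$$c_{x,y}=\sum_{i=0}^{n}c_{x_i,x_{i+1}},$$
and the $i$-th term is a chain of the subtree $T^{u_i}$. So $e\in T^{u_i}$ for some $i$, that is, $u_i\in K$. Thus every path from $w$ to $v$ meets $K$, and $K$ is disconnecting.
\end{proof}

\begin{remark}
The same proof applies if edge stabilisers are only assumed to contain no non-abelian free pro-$p$ subgroup for any $p$. In Lemma \ref{lem: Heisenberg}, take $H$ to be free pro-$p$ of rank two. Lifting its basis shows that $\langle a,b\rangle$ contains a copy $P$ of $H$, so $a$ and $b$ fix no common edge. If $a$ and $b$ commuted with a hyperbolic element, then for a suitable $p$ the proof of Theorem \ref{thm: hyperbolic}(2) would give an open subgroup of $P$ whose commutator subgroup fixes an edge. This commutator subgroup is a non-abelian free pro-$p$ group, so \eqref{eq: link} still holds.
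\end{remark}

\end{document}
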